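\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\title{Existence and complete uniqueness of asymmetric subsonic jets\\ for the full Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
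\maketitle

\begin{abstract}
Cheng and Gu recently proved that the incompressible irrotational jet from a two-dimensional asymmetric nozzle is unique, by comparing height functions on a fixed strip. We use their comparison to establish the well-posedness of asymmetric subsonic jets for the full compressible Euler equations. The incoming density and velocity may be discontinuous, so that large vorticity, vortex sheets and entropy waves are allowed. We first show that there is at most one uniformly subsonic jet whose horizontal velocity has a positive lower bound. In particular, the outer pressure, the two free boundaries and the final direction are determined by the nozzle and the incoming flow. Under explicit conditions that involve no smallness of the vorticity or of the wall slopes, we then construct the jet for every incoming pressure above a critical value, at which the maximal Mach number tends to one. For a uniform stream and a convex nozzle, we prove that this value is the exact threshold of solvability.
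\end{abstract}

\section{Introduction}

\subsection{Background and the well-posedness problem}

A gas that leaves a nozzle and enters an atmosphere at rest forms a jet, bounded by two free streamlines along which the pressure is constant. Once the incoming flow is given, this constant cannot be prescribed. It has to be found together with the free streamlines, from the requirement that they start at the ends of the walls. If the nozzle has no axis of symmetry, the direction of the jet is a second unknown.

The theory of subsonic gas jets began with the hodograph solutions of Chaplygin \cite{Chaplygin}. For curved boundaries, irrotational free-streamline flows were constructed by Berg \cite{Berg} and, by a variational method, by Alt, Caffarelli and Friedman \cite{ACF85}. See also Cheng, Du and Xiang \cite{CDX} and Wang and Xin \cite{WX}. Incompressible jets made of two irrotational fluids were studied in \cite{ACF84}.

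For subsonic flows with vorticity, the theory was first developed in infinitely long nozzles, by Xie and Xin \cite{XX} and Du, Xie and Xin \cite{DXX}. Chen, Huang, Wang and Xiang \cite{CHWX} admitted large vorticity and characteristic discontinuities; see also Chen, Deng and You \cite{CDY}. Li, Shi, Tang and Xie \cite{LSTX} then found a variational structure for the jet problem and obtained existence, uniqueness and a critical mass flux for isentropic rotational jets. Li \cite{Li1,Li2} treated the full Euler system in the plane and with axial symmetry. These theorems on jets are stated for symmetric nozzles and smooth incoming flows. In that setting there is one free boundary, and the direction of the jet is known in advance.

The preprint version of \cite{LSTX} remarks that its arguments extend to asymmetric nozzles. For such nozzles, however, the uniqueness of the free constant remained open even for the incompressible irrotational jets of \cite{ACF82}. Cheng, Du and Wang \cite{CDW} proved uniqueness when the constant is given, and the general case was settled only recently by Cheng and Gu \cite{CG}. They describe each flow by the height of its streamlines, which is a function on a fixed strip. If two jets had different constants, the difference of the heights would have opposite signs near the two ends of the walls. The two sign regions would both extend to infinity, in an order that the far field forbids.

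In this paper we carry that idea over to the full Euler equations. We prove complete uniqueness for asymmetric subsonic jets with arbitrary vorticity and characteristic discontinuities, and we use it to construct these jets up to the critical Mach number. To our knowledge, the uniqueness of the outer pressure for an asymmetric nozzle is new already for irrotational gas jets and for incompressible jets with vorticity.

\subsection{Mathematical formulation and the main results}

\paragraph{The nozzle and the incoming flow.}
The walls are $N_i=\{(x,g_i(x)):x\le0\}$, $i=1,2$. Far upstream the gas moves horizontally, with density $\rho_-(y)$, speed $u_-(y)$ and constant pressure $p_->0$. We always assume the following.
\begin{itemize}
\item[(N)] $g_i\in C^2((-\infty,0])$, $\sup|g_i''|<\infty$ and $g_2<g_1$. Moreover, $g_i(x)\to H_i$ as $x\to-\infty$, where $H_2<H_1$.
\item[(I)] $\rho_-$ and $u_-$ are measurable on $(H_2,H_1)$ and lie between positive constants. The function $U=\sqrt{\rho_-}\,u_-$ has limits at $H_1$ and $H_2$.
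\end{itemize}
By (N), the number $k_0=\max_i\sup|g_i'|$ is finite.

\paragraph{The equations.}
For a polytropic gas with exponent $\gamma>1$ and velocity $\bu=(u_1,u_2)$, steady flows without shocks satisfy
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\quad \dv(\rho\bu\otimes\bu)+\nabla p=0,\quad
\dv(\rho\bu\,\mathcal B)=0,\quad \dv(\rho\bu\,p\rho^{-\gamma})=0,
\end{equation}
where $\mathcal B=\frac12|\bu|^2+\frac{\gamma p}{(\gamma-1)\rho}$. For smooth flows the last equation follows from the others. The Mach number is given by $M^2=\rho|\bu|^2/(\gamma p)$.

\begin{definition}[Subsonic jet]\label{def-jet}
A subsonic jet consists of a flow $(\rho,\bu,p)$, two curves $\Gamma_1,\Gamma_2$ and a constant $p_e$ with the following properties.
\begin{enumerate}[label=(J\arabic*)]
\item $\Gamma_i=\{(x,f_i(x)):x>0\}$, where $f_2<f_1$ are Lipschitz and $f_i(0)=g_i(0)$. We write $y=a(x)$ for $N_2\cup\Gamma_2$ and $y=b(x)$ for $N_1\cup\Gamma_1$, and set $\Omega=\{a(x)<y<b(x)\}$.
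\item $\rho,\bu,p\in L^\infty(\Omega)$, the functions $\rho,u_1,p$ have positive lower bounds, and $\|M\|_\infty<1$.
\item The equations \eqref{euler} hold in $\Omega$ in the sense of distributions. The flow is tangent to $\partial\Omega$ and $p=p_e$ on $\Gamma_1\cup\Gamma_2$, in the sense that
\[
\int_\Omega\rho\bu\cdot\nabla\phi=0,\qquad
\int_\Omega\rho u_j\bu\cdot\nabla\varphi+(p-p_e)\partial_j\varphi=0\quad(j=1,2)
\]
for all $\phi\in C_c^\infty(\R^2)$ and $\varphi\in C_c^\infty(\R^2\setminus(N_1\cup N_2))$.
\item $(\rho,u_1,u_2,p)(x-n,y)\to(\rho_-,u_-,0,p_-)$ in $L^1_{\rm loc}(\R\times(H_2,H_1))$ as $n\to\infty$.
\end{enumerate}
An \emph{incompressible jet} is defined in the same way, with $\mathcal B=\frac12|\bu|^2+p/\rho$, with $\dv\bu=0$ as the last equation, and with $p_-=0$. The positivity of $p$ is then dropped, and $M=0$.
\end{definition}

The definition asks for neither smooth detachment nor any behavior downstream. Both are consequences.

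\paragraph{Main results.}
The first theorem needs no hypothesis beyond (N) and (I).

\begin{theorem}\label{thm-unique}
For a given nozzle and given $(\rho_-,u_-,p_-)$ there is at most one subsonic jet. Thus any two jets have the same outer pressure $p_e$, the same free boundaries and the same flow.

If the jet exists, then $p$ and $u_2/u_1$ are H\"older continuous on $\overline\Omega$, and the curves $N_i\cup\Gamma_i$ are $C^{1,\alpha}$ for some $\alpha>0$. As $x\to+\infty$, the pressure tends to $p_e$ and $u_2/u_1$ tends to a constant, uniformly and exponentially fast. The same statements hold for incompressible jets.
\end{theorem}

Existence requires conditions that prevent stagnation. Put $U_*=\max\{U(H_1),U(H_2)\}$.
\begin{enumerate}[label=(E\arabic*)]
\item There is a compact interval $K\subset(H_2,H_1)$, possibly empty, such that $U\ge U_*$ on $K$ and $U$ is $C^2$ on the closure of $[H_2,H_1]\setminus K$. Moreover, $U'(H_2)\le0\le U'(H_1)$.
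\item Either the nozzle is convergent, that is, $g_1'\le0\le g_2'$, or $\inf U=\min\{U(H_1),U(H_2)\}$.
\end{enumerate}
The sign condition in (E1) is the one familiar from nozzle flows \cite{XX,DXX,CHWX}. Inside $K$ the profile may have jumps of any number and size. If $U$ is constant, both conditions hold for every nozzle.

\begin{theorem}\label{thm-exist}
Fix the nozzle and $(\rho_-,u_-)$, and assume \textup{(E1)} and \textup{(E2)}. Then the incompressible jet exists. Furthermore, there is $p_c\in(0,\infty)$ such that a subsonic jet exists for every $p_->p_c$, none exists for $p_-=p_c$, and
\[
\|M\|_{L^\infty(\Omega)}\to1\qquad\text{as }p_-\downarrow p_c.
\]
\end{theorem}

When $U$ is constant, the Mach number has the same value $M_e$ on both free boundaries. In that case the comparison also applies to jets with different incoming pressures.

\begin{theorem}\label{thm-choke}
Let $U$ be constant. Then $M_e$ is a nonincreasing function of $p_-$ on the set of all $p_-$ for which a subsonic jet exists. If in addition $g_1$ is concave and $g_2$ is convex, then a subsonic jet exists if and only if $p_->p_c$, and $M_e$ takes every value in $(0,1)$.
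\end{theorem}

\begin{remark}
Flows with stagnation or backflow are outside Definition~\ref{def-jet}, and we do not treat walls that fail to be graphs over the $x$-axis. For incompressible irrotational flow, \cite{CG} also allows corners and proves $u_1>0$ instead of assuming it. Apart from Theorem~\ref{thm-choke}, we do not decide whether subsonic jets can reappear for $p_-<p_c$. The sign condition in (E1) cannot be omitted; see Remark~\ref{rem-sign}.
\end{remark}

\subsection{Strategy of the proof}

Let $h(\xi,\eta)$ be the height at $x=\xi$ of the streamline with label $\eta$, let $W=h_\xi$ be its slope, and let $P=p-p_-$. By Bernoulli's law, the vertical velocity and $h_\eta$ are functions of $(\eta,W,P)$. At subsonic states with positive speed they form a strongly monotone map of $(W,P)$. This is the structure on which the comparison rests, and it involves no derivative of the incoming profile.

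\paragraph{Stage 1.}
We show that $P+iW$ is quasiregular, with $W$ known on the walls and $P$ constant on the free boundaries. This gives continuity at the ends of the walls and the behavior at infinity (Sections~\ref{sec-height} and \ref{sec-system}).

\paragraph{Stage 2.}
We prove that the outer pressure is unique by the sign-region argument of Cheng and Gu, which we put in weak form (Section~\ref{sec-pressure}). For equal constants they use an affine change of $\eta$ that preserves their equation. Compressibility and vorticity both destroy this symmetry, and we use a blow-up at the end of a wall instead (Section~\ref{sec-unique}).

\paragraph{Stage 3.}
We solve a truncated problem by a fixed point for $(W,P)$, in which the outer pressure and the direction of the jet arise without any shooting. Uniqueness makes the solution depend continuously on the data, and bounds for the speed then remove the truncation (Section~\ref{sec-exist}).

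\medskip
Several tools are borrowed. The elimination of $\rho_-$ is the substitution principle of Munk and Prim \cite{MP}. The elliptic system for slope and pressure is classical, and streamline coordinates were used for uniqueness in nozzles in \cite{CHWX}. The H\"older estimate follows Morrey \cite{Morrey}. Truncation and the definition of the critical value follow the scheme described by Bers \cite{Bers}, and continuation in the amplitude of the walls appears in \cite{CDY}.

\section{The partial hodograph transformation and the constitutive law}\label{sec-height}

In this section we transfer the problem to a strip that depends only on the incoming flow. Set
\[
\eps=\frac1{\gamma p_-},\qquad P=p-p_-,\qquad P_e=p_e-p_-,
\]
with $\eps=0$ for incompressible jets. Let $m=\int_{H_2}^{H_1}U$, and let $Y:[0,m]\to[H_2,H_1]$ be the inverse of $y\mapsto\int_{H_2}^yU$. We often write $U$ for $U(Y(\eta))$. Define
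\begin{equation}\label{state}
\varrho=(1+\gamma\eps P)^{1/\gamma},\qquad I(P)=\int_0^P\frac{ds}{\varrho(s)},\qquad
q^2=U^2-2I(P),\qquad M^2=\eps q^2\varrho^{1-\gamma},
\end{equation}
and
\begin{equation}\label{physical-law}
V(\eta,W,P)=\frac{qW}{\sqrt{1+W^2}},\qquad R(\eta,W,P)=\frac{\sqrt{1+W^2}}{\varrho q}.
\end{equation}
The upper side of the strip $S=\R\times(0,m)$ consists of $\cN_1=\{\xi\le0,\ \eta=m\}$ and $\cT_1=\{\xi>0,\ \eta=m\}$. The lower side splits likewise into $\cN_2$ and $\cT_2$. Put $\widehat A=(0,m)$ and $\widehat B=(0,0)$. A \emph{test function} is a Lipschitz function on $\overline S$ with bounded support that vanishes on $\cN_1\cup\cN_2$.

\begin{proposition}\label{prop-reduction}
For every jet there is a function $\psi$ such that $(\xi,\eta)=(x,\psi)$ is a bi-Lipschitz map of $\overline\Omega$ onto $\overline S$. With $\rho_-$ evaluated at $Y(\psi)$ and $(u,v)=\sqrt{\rho_-}\,\bu$, one has
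\begin{equation}\label{recover}
\rho=\rho_-\varrho,\qquad u^2+v^2=q^2,\qquad\nabla\psi=\varrho\,(-v,u),
\end{equation}
and $M$ in \eqref{state} is the Mach number. Write the inverse map as $(\xi,h(\xi,\eta))$ and set $W=v/u$. Then
\begin{equation}\label{problem}
\left\{
\begin{aligned}
&\nabla h=\bigl(W,R(\eta,W,P)\bigr)\quad\text{in }S,\qquad h=g_i\quad\text{on }\cN_i,\\
&\int_SV(\eta,W,P)\,\varphi_\xi+(P-P_e)\,\varphi_\eta=0\quad\text{for all test functions }\varphi.
\end{aligned}
\right.
\end{equation}
\end{proposition}

\begin{proof}
Extended by zero, $\rho\bu$ is divergence free in $\R^2$. Hence $(-\rho u_2,\rho u_1)=\nabla\Psi$, where $\Psi$ is Lipschitz, zero below $\Omega$ and constant above it. Since $\Psi_y$ has a positive lower bound in $\Omega$, the map $(x,\Psi)$ is bi-Lipschitz onto a strip. In these coordinates, $\dv(\rho\bu F)=0$ says that $F$ does not depend on $x$. Therefore $\mathcal B$ and $p\rho^{-\gamma}$ (or $\rho$, if $\eps=0$) are functions of $\Psi$.

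By (J4), $\Psi(x-n,y)\to\int_{H_2}^y\rho_-u_-$ locally uniformly. The compositions of a fixed bounded function with a convergent, uniformly bi-Lipschitz sequence of maps converge in $L^1_{\rm loc}$. So the two functions of $\Psi$ are those of the incoming flow. Give the streamline that comes from height $y$ the label $\psi=\int_{H_2}^yU$. Then $d\psi=\rho_-^{-1/2}d\Psi$, and \eqref{recover} and the formula for $M$ follow.

Consequently $h_\xi=v/u$, $h_\eta=1/(\varrho u)=R$ and $v=V$. Finally,
\[
dx\,dy=h_\eta\,d\xi\,d\eta,\qquad u\varphi_x+v\varphi_y=u\varphi_\xi,\qquad\varphi_y=\varphi_\eta/h_\eta .
\]
These relations turn the case $j=2$ of (J3) into the integral identity in \eqref{problem}, which extends to all test functions by approximation.
\end{proof}

We next isolate the properties of $(V,R)$ that will be used. Fix $k>k_0$, and let $D$ denote differentiation in $(W,P)$.

\begin{definition}\label{def-law}
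A \emph{law} is a map $T=(V,R):(0,m)\times[-k,k]\times\R\to\R^2$, measurable in $\eta$ and $C^2$ in $(W,P)$, such that
\begin{enumerate}[label=(T\arabic*)]
\item $T(\eta,0,0)$, $DT$ and $D^2T$ are bounded;
\item $DT\,z\cdot z\ge\nu|z|^2$ for some $\nu>0$ and all $z\in\R^2$;
\item $DT(\eta,W,P)$ has a limit as $\eta\uparrow m$, for each $(W,P)$.
\end{enumerate}
A \emph{solution for $T$} is a quadruple $(h,W,P,P_e)$ that satisfies \eqref{problem}, with $h$ Lipschitz, $|W|\le k$ and $P\in L^\infty(S)$.
\end{definition}

We call a state $(\eta,P)$ \emph{$\delta$-admissible} if $\delta\le q\le1/\delta$ and $M\le1-\delta$. A jet is $\delta$-admissible if almost all its states are. By (J2) every jet is $\delta$-admissible for some $\delta>0$, and by (J4) the incoming states $(\eta,0)$ are then $\delta$-admissible too. From \eqref{state} we get
\begin{equation}\label{density}
\varrho^{\gamma-1}=\frac{2+(\gamma-1)\eps U^2}{2+(\gamma-1)M^2}\in\Bigl[\frac2{\gamma+1},\frac{\gamma+1}2\Bigr]
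\qquad\text{if }\eps U^2\le1\text{ and }M\le1.
\end{equation}

\begin{lemma}\label{lem-truncation}
Suppose that the incoming states are $\delta$-admissible. Then there is a law $T_\delta$ that agrees with \eqref{physical-law} at all $\delta$-admissible states. It depends continuously on $\eps$, and its constants in \textup{(T1)} and \textup{(T2)} depend only on $\delta$, $k$ and $\gamma$.
\end{lemma}

\begin{proof}
We have $q_P=-1/(\varrho q)$ and $(\varrho q)_P=(M^2-1)/q$. With $W=\tan\theta$, the Jacobian matrix of \eqref{physical-law} is therefore
\begin{equation}\label{jacobian}
\begin{pmatrix}a_1&-a_2\\a_2&a_3\end{pmatrix},\qquad
a_1=q\cos^3\theta,\quad a_2=\frac{\sin\theta}{\varrho q},\quad a_3=\frac{1-M^2}{\varrho^2q^3\cos\theta}.
\end{equation}
Both $q$ and $M$ are nonincreasing in $P$. Hence the $\delta$-admissible pressures form an interval $[P^-,P^+]$ that contains $0$. Its endpoints are bounded and continuous in $(U,\eps)$. There is $\kappa=\kappa(\delta,\gamma)>0$ such that all pressures in $[P^--\kappa,P^++\kappa]$ are $\delta/2$-admissible.

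Take a smooth $\chi$ with $0\le\chi'\le1$, $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[\kappa,\infty)$. Set
\[
\Pi=P-\chi(P-P^+)+\chi(P^--P),\qquad
T_\delta=\bigl(V(\eta,W,\Pi),\ R(\eta,W,\Pi)+L(P-\Pi)\bigr).
\]
Then $\Pi\in[P^--\kappa,P^++\kappa]$ and $0\le\Pi_P\le1$. Moreover,
\[
DT_\delta\,z\cdot z=a_1z_1^2+a_2(1-\Pi_P)z_1z_2+\bigl(a_3\Pi_P+L(1-\Pi_P)\bigr)z_2^2 .
\]
If $L\ge1+\sup a_2^2/(2a_1)$, this is at least $\frac12a_1z_1^2+\min\{a_3,1\}z_2^2$, which gives (T2). Condition (T1) is clear, and (T3) follows from (I).
\end{proof}

Thus any two jets with the same data are solutions for one law $T_\delta$, provided $\delta$ is small and $k$ is large.

We close with an algebraic observation. Let $\mathcal M$ be a bounded matrix with $\mathcal Mz\cdot z\ge\nu|z|^2$. Since $\mathcal M_{22}\ge\nu$, we can define a matrix $\cA[\mathcal M]$ by
\begin{equation}\label{partial-inverse}
(V',R')=\mathcal M\,(W',P')\quad\Longleftrightarrow\quad(V',P')=\cA[\mathcal M]\,(W',R').
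\end{equation}
It is bounded and uniformly positive definite, because both quadratic forms equal $V'W'+P'R'$. Now take two states with the same $\eta$, and let $\mathcal M$ be the average of $DT$ over the segment between them. Then
\begin{equation}\label{difference}
(V-\widetilde V,\ P-\widetilde P)=\cA\,(W-\widetilde W,\ R-\widetilde R),\qquad\cA=\cA[\mathcal M].
\end{equation}

\section{The elliptic system for the slope and the pressure}\label{sec-system}

In this section $(h,W,P,P_e)$ is a solution for a law $T$. Write $\{f,g\}=f_\xi g_\eta-f_\eta g_\xi$. Extend $g_i$ to $\xi>0$ by its tangent line at $0$. Let $h_0$ be the function that is affine in $\eta$ and has these boundary values, and put $G=\partial_\xi h_0$. Then $G$ is Lipschitz, $|G|\le k_0$, and $G=g_i'$ on $\cN_i$.

\begin{proposition}\label{prop-system}
The functions $W$ and $P$ belong to $H^1_{\rm loc}(\overline S)$ and satisfy
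\begin{equation}\label{system}
P_\eta=-V_\xi,\quad W_\eta=R_\xi\quad\text{in }S,\qquad W=g_i'\quad\text{on }\cN_i,\qquad P=P_e\quad\text{on }\cT_i.
\end{equation}
In particular, with $C$ depending only on the constants of the law,
\begin{equation}\label{distortion}
|\nabla P|^2+|\nabla W|^2\le C\{P,W\}.
\end{equation}
\end{proposition}

\begin{proof}
The field $(V,P-P_e)$ is bounded and divergence free. It therefore has a bounded normal trace $\varpi$ on $\partial S$, and $\varpi=0$ for $\xi>0$ by \eqref{problem}. For $0<s<1$ let $D_sf=(f(\xi+s,\eta)-f(\xi,\eta))/s$. Take $\varphi=\zeta^2D_s(h-h_0)$, where $\zeta(\xi)$ is a cutoff function. By \eqref{difference},
\[
\int_S\cA\nabla D_sh\cdot\nabla\varphi=\int_S(D_sV,D_sP)\cdot\nabla\varphi=\int_{\partial S}\varphi\,D_s\varpi .
\]
On $\partial S$ we have $\varphi=0$ for $\xi<-s$ and $D_s\varpi=0$ for $\xi>0$. In between, $\varphi=O(1)$ and $D_s\varpi=O(1/s)$. So the right-hand side is bounded, and $\zeta\nabla D_sh$ is bounded in $L^2$. By \eqref{difference}, so is $\zeta D_sP$.

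It follows that $W\in H^1_{\rm loc}(\overline S)$, with trace $g_i'$ on $\cN_i$, and that $P_\xi\in L^2_{\rm loc}(\overline S)$. The chain rule in $\xi$ gives $(V_\xi,R_\xi)=DT\,(W_\xi,P_\xi)$. The rest of \eqref{system} now follows from \eqref{problem}. By \eqref{partial-inverse}, the two equations are equivalent to
\begin{equation}\label{conjugate}
(-P_\eta,P_\xi)=\cA[DT]\,\nabla W.
\end{equation}
Taking the scalar product with $\nabla W$ yields \eqref{distortion}.
\end{proof}

Since $R_P\ge\nu$, there is exactly one constant $P_-$ with $\int_0^mR(\eta,0,P_-)\,d\eta=H_1-H_2$. Put $h_-(\eta)=H_2+\int_0^\eta R(s,0,P_-)\,ds$. For the laws $T_\delta$ we have $P_-=0$ and $h_-=Y$.

\begin{proposition}\label{prop-estimates}
There are positive constants $C,\alpha,\kappa$, depending only on $m$, $k$, the constants of the law and the $C^2$ norms of the $g_i$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
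\item $\|W\|_{C^\alpha(\overline S)}+\|P\|_{C^\alpha(\overline S)}\le C$.
\item $|W|\le k_0$ and $\inf_{\cN_1\cup\cN_2}P\le P\le\sup_{\cN_1\cup\cN_2}P$ in $S$.
\item For some constant $W_\infty$, $|W-W_\infty|+|P-P_e|\le Ce^{-\kappa\xi}$ when $\xi\ge0$.
\item $(h,W,P)\to(h_-,0,P_-)$ uniformly in $\eta$ as $\xi\to-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}. We prove (a).

Lemma~\ref{lem-holder} bounds the local H\"older seminorms of $W$ and $P$ up to the boundary. In particular, $P$ has bounded oscillation on each vertical section. For $\xi\le0$ we have $\int_0^mR\,d\eta=g_1-g_2$, and $R_P\ge\nu$ then bounds $P$. This bounds $P_e=P(\widehat A)$, and hence $P$ for $\xi>0$.

\textbf{Step 2}. We prove (b).

Let $\phi=(W-k_0)^+$. Lemma~\ref{lem-jacobian} gives $\int_S\{P,\zeta^2\phi\}=0$. By \eqref{distortion} and the Cauchy--Schwarz inequality,
\begin{equation}\label{caccioppoli}
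\int_{\{\phi\ne0\}}\zeta^2\bigl(|\nabla P|^2+|\nabla W|^2\bigr)\le C\int_S\phi^2|\nabla\zeta|^2.
\end{equation}
Take $\zeta=1$ for $|\xi|\le n$ and $\zeta=0$ for $|\xi|\ge2n$, linear in between. The right-hand side is $O(1/n)$. So $\phi$ is constant, and therefore zero. The bound $W\ge-k_0$ is proved in the same way.

For the pressure, take $\phi=(P-l)^+$ or $\phi=\min\{P-l,0\}$, where $l$ is the supremum or the infimum in (b). Since $P_e=P(\widehat A)$, this function vanishes on all of $\partial S$. Thus $\int_S\{\zeta^2\phi,W\}=0$, and \eqref{caccioppoli} applies again.

\textbf{Step 3}. We prove (c).

If $\zeta$ vanishes for $\xi\le0$, then \eqref{caccioppoli} holds with $\phi=W-c$ for any constant $c$, and with the left-hand integral taken over $S$. Let $t\ge0$. Let $\zeta$ rise from $0$ to $1$ on $[t,t+1]$ and return to $0$ on $[n,2n]$, and let $c$ be the mean of $W$ over $(t,t+1)\times(0,m)$. Send $n\to\infty$ and use Poincar\'e's inequality. We find that $E(t)=\int_{\{\xi>t\}}(|\nabla P|^2+|\nabla W|^2)$ satisfies
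\[
E(1)\le C,\qquad E(t+1)\le C\bigl(E(t)-E(t+1)\bigr).
\]
So $E$ decays exponentially. Consequently $W$ and $P$ converge exponentially to constants in $L^2$ of unit cells, and by (a) also uniformly. The limit of $P$ is its boundary value $P_e$.

\textbf{Step 4}. We prove (d).

Let $\xi_n\to-\infty$. By (a), a subsequence of the translates by $\xi_n$ converges locally uniformly. The limit $(h^*,W^*,P^*)$ satisfies the differential equations in $S$, and $w=h^*-h_-$ is bounded and vanishes on $\partial S$. By \eqref{difference}, $\dv(\cA\nabla w)=0$. Testing with $\zeta^2w$ and the cutoffs of Step~2 gives $w=0$. Hence $W^*=0$, and $P^*=P_-$ because $R_P>0$.
\end{proof}

These estimates also allow us to return to the physical plane.

\begin{lemma}\label{lem-converse}
A solution for $T_\delta$ whose states are all $\delta$-admissible comes from a jet.
\end{lemma}

\begin{proof}
Since $h_\eta=R$ has a positive lower bound, $(\xi,h)$ is a bi-Lipschitz map onto a domain as in (J1). Define the flow by \eqref{recover}. Then (J2) holds. The equations for the mass, for $\mathcal B$, for the entropy and for the vertical momentum follow by reversing the proof of Proposition~\ref{prop-reduction}. Condition (J4) follows from Proposition~\ref{prop-estimates}(d).

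It remains to check the horizontal momentum. For a test function $\varphi$ we have $(P-P_e)\varphi\in H_0^1(S)$, so $\int_S\{(P-P_e)\varphi,h\}=0$. Hence the integral in (J3) with $j=1$ equals
\[
\int_Su\varphi_\xi+(P-P_e)\{\varphi,h\}=-\int_S\varphi\,\bigl(u_\xi+\{P,h\}\bigr).
\]
By \eqref{system} and \eqref{state}, $u_\xi+\{P,h\}=u^{-1}(uu_\xi+vv_\xi+P_\xi/\varrho)=0$.
\end{proof}

\section{The uniqueness of the outer pressure}\label{sec-pressure}

We now adapt the comparison of \cite[Section~4]{CG}. For the sake of Theorem~\ref{thm-choke}, we allow the two strips to have different widths.

\begin{proposition}\label{prop-comparison}
Let $(h,W,P,P_e)$ and $(\widetilde h,\widetilde W,\widetilde P,\widetilde P_e)$ be solutions for the same law and the same walls, on strips of widths $m$ and $\widetilde m$. Suppose that either $\widetilde m=m$, or else $\widetilde m>m$, the law does not depend on $\eta$, and $\widetilde h_\eta>0$. Then $P_e\ge\widetilde P_e$. In particular, $P_e=\widetilde P_e$ if $\widetilde m=m$.
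\end{proposition}

\begin{proof}
Assume that $P_e<\widetilde P_e$. On the strip $S$ of width $m$, define
\[
w_1(\xi,\eta)=h(\xi,\eta)-\widetilde h(\xi,\eta+\widetilde m-m),\qquad
w_2(\xi,\eta)=h(\xi,\eta)-\widetilde h(\xi,\eta).
\]
Then $w_1\le w_2$, with $w_1=0$ on $\cN_1$ and $w_2=0$ on $\cN_2$. Hence $w_1\le0\le w_2$ on both walls. The limits of $w_1$ and $w_2$ as $\xi\to-\infty$ satisfy the same inequalities. Indeed, they vanish if $\widetilde m=m$, and they are affine in $\eta$ otherwise.

\textbf{Step 1}. We determine the signs near $\widehat A$ and $\widehat B$.

At the end of the upper wall the two states are $(g_1'(0),P_e)$ and $(g_1'(0),\widetilde P_e)$. Since $R_P\ge\nu$, Proposition~\ref{prop-estimates}(a) shows that $\partial_\eta w_1\le\frac\nu2(P_e-\widetilde P_e)<0$ near $\widehat A$. Similarly, $\partial_\eta w_2<0$ near $\widehat B$. So for some $r>0$,
\[
w_1(0,\eta)>0\quad\text{for }m-r\le\eta<m,\qquad w_2(0,\eta)<0\quad\text{for }0<\eta\le r.
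\]
Fix $t>0$ smaller than $w_1(0,m-r)$ and $-w_2(0,r)$. Let $\cU_1$ be the component of $\{w_1>t\}$ in $\overline S$ that contains $(0,m-r)$. Let $\cU_2$ be the component of $\{w_2<-t\}$ that contains $(0,r)$. Both sets are relatively open, path connected, disjoint from the walls and bounded on the left.

\textbf{Step 2}. We show that $\cU_1$ is unbounded or meets $\cT_2$, and that $\cU_2$ is unbounded or meets $\cT_1$.

Suppose that $\cU_1$ is bounded and misses $\cT_2$. Then $\varphi=(w_1-t)\mathbf 1_{\cU_1}\ge0$ is a test function that vanishes on the whole lower side. After a shift in $\eta$ and extension by zero, it is also a test function for $\widetilde h$. Subtracting the two identities and using \eqref{difference}, we get
\[
\int_S\cA\nabla\varphi\cdot\nabla\varphi=(P_e-\widetilde P_e)\int_S\varphi_\eta=(P_e-\widetilde P_e)\int_{\cT_1}\varphi\le0.
\]
Thus $\varphi=0$, which is absurd. For $\cU_2$, use $\varphi=(w_2+t)\mathbf 1_{\cU_2}\le0$. In that case $\int_S\varphi_\eta=-\int_{\cT_2}\varphi\ge0$, and the same contradiction results.

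\textbf{Step 3}. We show that $\cU_1$ misses $\cT_2$ and that $\cU_2$ misses $\cT_1$.

By Step~1, every point of $\cU_1$ is joined to $\widehat A$ by a path on which $w_1>0$, except at $\widehat A$. Every point of $\cU_2$ is joined to $\widehat B$ by a path on which $w_2<0$, except at $\widehat B$. Since $w_1\le w_2$, paths of these two kinds never meet.

Suppose that $\cU_1$ meets $\cT_2$. The resulting path from $\widehat A$ to $\cT_2$ meets every path in $\overline S$ from $\widehat B$ to $\cT_1$. It also meets every path from $\widehat B$ to a point with sufficiently large $\xi$. Hence $\cU_2$ is bounded and misses $\cT_1$, contrary to Step~2. The second assertion is symmetric.

\textbf{Step 4}. We obtain a contradiction downstream.

By Steps~2 and~3, both $\cU_1$ and $\cU_2$ contain points with arbitrarily large $\xi$. Proposition~\ref{prop-estimates}(c) gives $w_i=(W_\infty-\widetilde W_\infty)\xi+O(1)$, so $W_\infty=\widetilde W_\infty$. As in Step~1, it follows that $\partial_\eta w_1<0$ for all large $\xi$. The vertical segment from a distant point of $\cU_1$ down to $\cT_2$ therefore lies in $\cU_1$. This contradicts Step~3.
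\end{proof}

\section{The uniqueness of subsonic jets}\label{sec-unique}

It remains to compare two solutions with the same outer pressure.

\begin{proposition}\label{prop-unique}
For a given law and given walls there is at most one solution.
\end{proposition}

\begin{proof}
Let $w=h-\widetilde h$ be the difference of two height functions. By Proposition~\ref{prop-comparison}, $P_e=\widetilde P_e$. So \eqref{difference} gives
\begin{equation}\label{homogeneous}
\int_S\cA\nabla w\cdot\nabla\varphi=0\qquad\text{for all test functions }\varphi.
\end{equation}

\textbf{Step 1}. We show that $w$ has one sign.

If $W_\infty\ne\widetilde W_\infty$, then $w$ tends to $+\infty$ or to $-\infty$ downstream. Otherwise $\nabla w$ decays exponentially, and $w$ tends to a constant. In both cases the convergence is uniform in $\eta$. Exchanging the solutions if necessary, we may assume that the limit lies in $[0,+\infty]$. Upstream, $w\to0$. Hence $\min\{w+t,0\}$ is a test function for every $t>0$, and \eqref{homogeneous} yields $w\ge0$. By Harnack's inequality \cite[Theorem~8.20]{GT}, either $w\equiv0$ or $w>0$ in $S$.

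\textbf{Step 2}. We exclude the case $w>0$.

Both solutions have the state $(g_1'(0),P_e)$ at $\widehat A$. Therefore $|\nabla w(Z)|\le C|Z-\widehat A|^\alpha$, and
\[
w(0,m-r)\le Cr^{1+\alpha}.
\]
Moreover, (T1) and (T3) show that $\cA(Z)$ tends to a constant matrix $\cA_0$ as $Z\to\widehat A$.

For large $j$, let $r_j$ maximize $r^{-1-\alpha/2}w(0,m-r)$ over $(0,1/j]$. Define
\[
w_j(z)=\frac{w(\widehat A+r_jz)}{w(0,m-r_j)}.
\]
Then $w_j(0,-1)=1$ and $w_j(0,-s)\le s^{1+\alpha/2}$ for $0<s\le1$. By the Harnack, H\"older and Caccioppoli inequalities, a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$ in the open lower half-plane. The limit $w_\infty$ is a positive solution of $\dv(\cA_0\nabla w_\infty)=0$. Hopf's barrier in a disc tangent to the boundary at the origin gives $w_\infty(0,-s)\ge cs$ for small $s$, with $c>0$. This contradicts $w_\infty(0,-s)\le s^{1+\alpha/2}$.

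Hence $h=\widetilde h$. Then $W=\widetilde W$, and $P=\widetilde P$ because $R_P>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
By Proposition~\ref{prop-reduction} and Lemma~\ref{lem-truncation}, two jets with the same data are solutions for the same law. By Proposition~\ref{prop-unique} they have the same $(h,W,P,P_e)$. These determine the free boundaries $f_1=h(\cdot,m)$ and $f_2=h(\cdot,0)$, and they determine the flow through \eqref{recover}. The remaining assertions follow from Proposition~\ref{prop-estimates}, since $a'=W(\cdot,0)$ and $b'=W(\cdot,m)$.
\end{proof}

\section{The existence of subsonic jets}\label{sec-exist}

\subsection{Solvability and stability for a law}

\begin{proposition}\label{prop-solvable}
For every law and all walls satisfying \textup{(N)} with $k_0<k$, a solution exists.

Moreover, let laws $T^n$ converge pointwise to a law $T$, with the same constants in \textup{(T1)} and \textup{(T2)}. Let walls $g_i^n$ converge uniformly to $g_i$, with bounded $C^2$ norms, slopes less than $k$ and the same limits $H_i$. Then $(W^n,P^n)\to(W,P)$ uniformly on $\overline S$.
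\end{proposition}

\begin{proof}
\textbf{Step 1}. We solve the problem on $S_n=(-n,n)\times(0,m)$.

Let $\mathcal X$ be the set of pairs $(W',P')\in L^2(S_n)^2$ with $|W'|\le k_0$. Given such a pair, put $\cA=\cA[DT(\eta,W',P')]$. Let $\mathcal H$ be the space of functions in $H^1(S_n)$ that vanish on $\partial S_n\cap\{\xi\le0\}$. The Lax--Milgram theorem gives a unique $W\in G+\mathcal H$ with
\[
\int_{S_n}\cA\nabla W\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in\mathcal H.
\]
The weak maximum principle gives $|W|\le k_0$.

Since $\cA\nabla W$ is divergence free, it equals $(-P_\eta,P_\xi)$ for some $P\in H^1(S_n)$. The natural boundary condition says that $P$ has zero tangential derivative along the \emph{connected} arc $\partial S_n\cap\{\xi>0\}$. So $P$ equals a single constant $P_e$ there. We fix the additive constant in $P$ by
\begin{equation}\label{normalization}
\int_0^mR\bigl(\eta,W(0,\eta),P(0,\eta)\bigr)\,d\eta=g_1(0)-g_2(0).
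\end{equation}
This is possible in exactly one way, since $R_P\ge\nu$.

The map $(W',P')\mapsto(W,P)$ sends $\mathcal X$ into a subset of $\mathcal X$ that is bounded in $H^1$. It is continuous, because bounded convergence of $\cA$ in measure implies convergence of $W$ in $H^1$. Schauder's theorem provides a fixed point.

The fixed point satisfies \eqref{conjugate}, and hence \eqref{system} and \eqref{distortion}, in $S_n$. In particular $(W,R)=\nabla h$, where we choose $h(\widehat B)=g_2(0)$. By \eqref{normalization} and the boundary values of $W$, we have $h=g_i$ on both walls.

\textbf{Step 2}. We let $n\to\infty$.

The proof of Proposition~\ref{prop-estimates}(a) is local. It gives a bound in $C^\alpha$, independent of $n$, at a fixed distance from the vertical sides of $S_n$. A subsequence therefore converges locally uniformly to a solution of \eqref{problem}.

\textbf{Step 3}. We prove stability.

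By Proposition~\ref{prop-estimates}(a), every subsequence has a further subsequence that converges locally uniformly to a solution for the limit data. By Proposition~\ref{prop-unique}, the whole sequence converges. The convergence is uniform for $\xi\ge0$ by Proposition~\ref{prop-estimates}(c). Finally, if $\xi_n\to-\infty$, the proof of part (d) applies to the translates of $(h^n,W^n,P^n)$ by $\xi_n$. It shows that $(W^n,P^n)(\xi_n,\cdot)\to(0,P_-)$ uniformly. So the convergence is uniform upstream as well.
\end{proof}

We fix $(\rho_-,u_-)$ and consider the parameters $\eps\ge0$ and $t\in[0,1]$, where $t$ refers to the walls
\[
g_i^t=H_i+t(g_i-H_i).
\]
These walls satisfy (N) uniformly in $t$, and they are convergent if the original walls are. Let $\mathcal E$ be the set of pairs $(\eps,t)$ for which a jet exists.

\begin{lemma}\label{lem-continuation}
The set $\mathcal E$ is relatively open, and $(W,P)$ depends continuously on $(\eps,t)\in\mathcal E$ in the uniform norm. If the jets at $(\eps_n,t_n)\in\mathcal E$ are $\delta$-admissible with a fixed $\delta$, and $(\eps_n,t_n)\to(\eps,t)$, then $(\eps,t)\in\mathcal E$.
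\end{lemma}

\begin{proof}
Suppose that the jet at some parameter is $2\delta$-admissible. For nearby parameters the law $T_\delta$ is defined, and by Proposition~\ref{prop-solvable} its solution is uniformly close to the given one. That solution is therefore $\delta$-admissible, and it is a jet by Lemma~\ref{lem-converse}. In the last assertion, the jets converge uniformly to the solution for $T_\delta$ at $(\eps,t)$, which is thus $\delta$-admissible.
\end{proof}

Since the incoming flow is itself a jet for $t=0$, this already gives existence for small $t$ and any uniformly subsonic incoming flow satisfying (I). To reach $t=1$, we first show that a convergent nozzle cannot raise the pressure.

\begin{lemma}\label{lem-convergent}
If $g_1'\le0\le g_2'$, then the solution for any law satisfies $P_e\le P_-$.
\end{lemma}

\begin{proof}
Replace the walls by $g_1-e^x/n$ and $g_2+e^x/n$. By stability, it suffices to treat the case $g_1'<0<g_2'$. Suppose that $P_e>P_-$, and set $F=P-\frac12(P_e+P_-)+iW$.

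For large $n$, follow $\partial S_n$ counterclockwise. We have $\operatorname{Re}F<0$ on the left side, $\operatorname{Im}F>0$ on the lower wall, $\operatorname{Re}F>0$ on the part where $\xi\ge0$, and $\operatorname{Im}F<0$ on the upper wall. So $F$ has degree $-1$ at the origin. But $F$ is continuous and belongs to $H^1(S_n)$. By smooth approximation its degree equals $\int_{S_n}\omega(F)\{P,W\}$, where $\omega\ge0$ is a bump function of unit mass concentrated near the origin. This is nonnegative by \eqref{distortion}, a contradiction.
\end{proof}

\subsection{Upper and lower bounds for the speed}

\begin{proposition}\label{prop-speed}
Assume \textup{(E1)} and \textup{(E2)}, and let $\sigma\in(0,1)$. There is $\delta>0$ with the following property. Every jet with $t\in[0,1]$ and either $\eps=0$, or $\eps\ge\sigma$ and $M\le1-\sigma$, is $\delta$-admissible.
\end{proposition}

\begin{proof}
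We work in the physical plane, with $\theta=\arctan W$. The positive constants $c,C$ depend only on the nozzle, $U$, $\gamma$ and $\sigma$. By Proposition~\ref{prop-estimates}(b), all streamlines are graphs with Lipschitz constant $k_0$, and
\begin{equation}\label{cone}
|\psi_x|\le k_0\psi_y.
\end{equation}
Hence there is a fixed $x_0\in(0,\frac12)$ such that $c\le b-a\le C$ for $x\le2x_0$. By \eqref{density}, $c\le\varrho\le C$.

\textbf{Step 1}. We prove that $q\le C$.

For $\eps\ge\sigma$ this follows from $M<1$. Let $\eps=0$. By \eqref{jacobian}, the equations \eqref{system} take the form $\nabla P=q^2(\theta_y,-\theta_x)$ in the physical variables. Set
\[
\tau=\log\max\{1,\,-P/\|U\|_\infty^2\}.
\]
Where $\tau>0$ we have $2|P|\le q^2\le3|P|$. On that set, with brackets now taken in $(x,y)$,
\[
|\nabla\theta|\le|\nabla\tau|,\qquad|\nabla\tau|^2\le3\{\theta,\tau\}.
\]
Choose a uniformly bounded and uniformly Lipschitz function $\theta_0$ on $\Omega\cap\{x\le2x_0\}$ that equals $\theta$ on the walls. Let $\zeta$ be Lipschitz with compact support in $\{x<2x_0\}$; it need not vanish on $\partial\Omega$.

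The integral in Lemma~\ref{lem-jacobian} is invariant under our change of variables. So $\int_\Omega\{\tau,\zeta^2(\theta-\theta_0)\}=0$, which gives
\[
\int_\Omega\zeta^2|\nabla\tau|^2\le C\int_\Omega(\zeta^2+|\nabla\zeta|^2).
\]
Also $\tau\le Cq$, and $\int_a^bq\,dy\le m\sqrt{1+k_0^2}$. Thus $\tau$ is bounded in $H^1$ on each piece of unit length of $\Omega\cap\{x<x_0\}$. By the trace inequality, its constant value $\tau_e$ on the free boundaries is at most $C$.

For $l\ge\tau_e$, the same lemma gives $\int_\Omega\{\zeta^2(\tau-l)^+,\theta-\theta_0\}=0$. Hence
\[
\int_{\{\tau>l\}}\zeta^2|\nabla\tau|^2\le C\int_{\{\tau>l\}}\bigl(\zeta^2+(\tau-l)^2|\nabla\zeta|^2\bigr).
\]
By De Giorgi's theorem \cite[Theorem~7.2]{Giusti}, a function satisfying these inequalities is locally bounded above in terms of $C$, $\tau_e$ and its $L^2$ norm. Applying it after flattening the Lipschitz boundary and reflecting, we get $\tau\le C$ on the walls. By Proposition~\ref{prop-estimates}(b), $P\ge-C$ everywhere, and so $q\le C$.

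In both cases we now have $|P|+|\nabla\psi|\le C$ in $\Omega$.

\textbf{Step 2}. We record the equation for $\psi$.

Put $\beta(\eta)=\frac12U(Y(\eta))^2$, so that $\beta'=U'(Y)$. Consider a layer between two streamlines in which $U$ is $C^2$. There $(u,v)\in H^1_{\rm loc}\cap C^\alpha$ up to the boundary. The momentum equations and the relation $\frac12q^2+I(P)=\beta(\psi)$ give
\begin{equation}\label{stream}
\dv\frac{\nabla\psi}\varrho=\varrho\,\beta'(\psi),\qquad
d\varrho=\frac{\eps\varrho^{2-\gamma}}{1-M^2}\Bigl(\beta'\,d\psi-\frac{\nabla\psi\cdot d\nabla\psi}{\varrho^2}\Bigr).
\end{equation}
With $\mathbf e=(\cos\theta,\sin\theta)$, these combine to
\begin{equation}\label{nondivergence}
\mathcal L\psi:=\Delta\psi-M^2\,\nabla^2\psi(\mathbf e,\mathbf e)=\varrho^2\beta'(\psi).
\end{equation}
The operator $\mathcal L$ has ellipticity constants $\sigma$ and $1$. Its coefficients are H\"older continuous, so $\psi$ is $C^2$ inside the layer. Differentiating \eqref{stream} in $y$ shows that $\psi_y$ is a weak solution of a linear, uniformly elliptic equation in divergence form, all of whose coefficients are bounded by $C$.

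\textbf{Step 3}. We prove that $q\ge c$ on $\partial\Omega$.

We treat the lower boundary; for the upper one use $m-\psi$. Fix $\eta_0\in(0,m)$ such that $\beta\in C^2([0,\eta_0])$, and put $\Omega_0=\{0<\psi<\eta_0\}$. Since $\beta'(0)\le0$,
\[
-C\le\mathcal L\psi\le C\psi\qquad\text{in }\Omega_0.
\]
By \eqref{cone}, $\psi\ge\psi(Z)$ in a cone of fixed opening above any point $Z$. Hopf's barrier for $\mathcal L-C$, centered at a disc in this cone, therefore yields the Harnack inequality
\begin{equation}\label{harnack}
\sup_{B_{r/8}}\psi\le C\inf_{B_{r/8}}\psi\qquad\text{whenever }B_r\subset\Omega_0\text{ and }r\le1.
\end{equation}

Write $\mu(x,r)=\psi(x,a(x)+r)$. As $|\nabla\psi|\le C$, we can fix a small $r_0\in(0,x_0/3)$ such that all points of $\Omega$ used below for $r\le r_0$ satisfy $\psi\le\eta_0/2$. By chains of discs, \eqref{harnack} gives
\begin{equation}\label{chains}
\mu(x',r)\le C\mu(x,r)\ \text{ if }|x-x'|\le5r,\qquad\mu(x,r_0)\ge c\ \text{ if }x\le x_0.
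\end{equation}
For the second inequality, follow the vertical segment up to the level $\psi=\eta_0/2$. Its length is at most $C$, and its distance from $\partial\Omega_0$ is at least $c$.

Let a disc of radius $r\le r_0$ touch the lower boundary at $X=(x,a(x))$. The usual barriers in an annulus give
\begin{equation}\label{barriers}
\begin{aligned}
|\nabla\psi(X)|&\ge c\,\mu(x,r)/r&&\text{if the disc lies in }\Omega,\\
|\nabla\psi(X)|&\le C\bigl(\mu(x,r)/r+r\bigr)&&\text{if the disc lies below }\Omega.
\end{aligned}
\end{equation}
In the second line we used that $\psi\le C\mu(x,r)$ in $\Omega\cap B_{3r}(X)$, by \eqref{cone} and \eqref{harnack}.

On $\Gamma_2$, $|\nabla\psi|$ is a constant $\Lambda$. Slide a disc of radius $r$, with center on the line $x=2r$, until it touches the lower boundary. The point of contact lies on $\Gamma_2$. Sliding from above with $r=r_0$, we get $\Lambda\ge c$ from \eqref{chains} and \eqref{barriers}. Sliding from below, we get $c\le\Lambda\le C(\mu(0,r)/r+r)$. Hence there is a fixed $r_1\in(0,r_0]$ with
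\[
\mu(0,r)\ge cr\qquad\text{for }r\le r_1.
\]
Since the wall has bounded curvature, we may decrease $r_1$ so that each wall point with $x<0$ has an interior tangent disc of radius $r=\min\{|x|/3,r_1\}$. If $r=|x|/3$, then $\mu(x,r)\ge c\mu(0,r)\ge cr$. If $r=r_1$, then $\mu(x,r)\ge c\mu(x,r_0)\ge c$. In both cases \eqref{barriers} gives $|\nabla\psi|\ge c$ at that point.

\textbf{Step 4}. We bound the width of the jet.

We first claim that
\begin{equation}\label{final-speed}
U^2-2I(P_e)\ge c_1^2\qquad\text{on every streamline}
\end{equation}
for a fixed $c_1>0$. If the nozzle is convergent, this holds because $P_e\le0$ by Lemma~\ref{lem-convergent}. Otherwise, by (E2), the left-hand side is smallest on one of the free boundaries. There it equals $q^2$, and Step~3 applies.

By (J3), the momentum flux
\[
\int_{a(x)}^{b(x)}(\varrho u^2+P-P_e)\,dy
\]
is constant for $x>0$. Letting $x\downarrow0$ shows that it is at most $C$. Since $\int_a^b\varrho u\,dy=m$, the part of a section where $q>c_1/2$ has length at most $C$. The integrand is at least $-C$ there. On the remaining part, \eqref{final-speed} gives $I(P)-I(P_e)\ge\frac38c_1^2$, so the integrand is at least $c$. Therefore $b-a\le d$ on $\R$, for a fixed constant $d$.

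\textbf{Step 5}. We prove that $q\ge c$ in $\Omega$.

By Step~3 and Proposition~\ref{prop-estimates}(b), $2I(P)\le U_*^2-c$ throughout $\Omega$. So $q\ge c$ on every streamline with $U\ge U_*$, in particular on those that come from $K$.

The other streamlines fill one or two layers $\Omega'$ to which Step~2 applies, and $\psi_y\ge c_2>0$ on $\partial\Omega'$. Let $z=\min\{\psi_y,c_2\}$ in $\Omega'$ and $z=c_2$ outside. Since $\psi_y>0$, the weak Harnack inequality up to the boundary \cite[Theorem~8.26]{GT} gives
\[
\int_{B_{2d}(X)}z\le C\inf_{B_d(X)}z\qquad\text{for every }X\in\Omega'.
\]
By Step~4, at least half of $B_{2d}(X)$ lies outside $\Omega'$. Hence $\psi_y(X)\ge c$, and the proof is complete.
\end{proof}

\begin{remark}\label{rem-sign}
Let $U$ be smooth with $U'\ge1$. Then (E2) holds, and (E1) fails only through the sign of $U'(H_2)$. By \eqref{density} and \eqref{nondivergence}, every jet satisfies $\mathcal L\psi\ge c_\gamma$, with $c_\gamma>0$ depending only on $\gamma$. Since $0\le\psi\le m$, comparison with $c_\gamma|Z-Z_0|^2/4$ shows that $\Omega$ contains no disc of radius larger than $2\sqrt{m/c_\gamma}$. So a nozzle that contains a larger disc carries no jet, for any value of $p_-$.
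\end{remark}

\subsection{Proofs of Theorems~\ref{thm-exist} and \ref{thm-choke}}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
The set of $t$ with $(0,t)\in\mathcal E$ contains $0$. It is open and closed in $[0,1]$, by Lemma~\ref{lem-continuation} and Proposition~\ref{prop-speed}. So the incompressible jet exists.

Now fix $t=1$, and let $[0,\eps_c)$ be the component of the relatively open set $\{\eps:(\eps,1)\in\mathcal E\}$ that contains $0$. The incoming flow of a jet is subsonic, so $0<\eps_c\le\|U\|_\infty^{-2}$. By construction there is no jet for $\eps_c$. Suppose that $\|M\|_\infty$ stayed away from $1$ along a sequence $\eps_n\uparrow\eps_c$. Then Proposition~\ref{prop-speed} and Lemma~\ref{lem-continuation} would give a jet for $\eps_c$, a contradiction. The theorem follows with $p_c=1/(\gamma\eps_c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-choke}]
\textbf{Step 1}. We prove the monotonicity of $M_e$.

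Consider two jets with parameters $0<\eps<\widetilde\eps$. Since $U$ is constant, each reduced flow $(\varrho,u,v,p)$ has constant entropy and constant Bernoulli function. The scaling
\[
(\varrho,u,v,p)\mapsto(s_1\varrho,\ s_2u,\ s_2v,\ s_1s_2^2p),\qquad s_1,s_2>0,
\]
preserves the equations, the streamlines and the Mach number. We use it to give the second flow the entropy and the Bernoulli constant of the first.

Both jets are then solutions for one law $T_\delta$, which does not depend on $\eta$. The width of each strip is $H_1-H_2$ times the upstream value of $\varrho q$. The second jet has the larger incoming Mach number, and $\varrho q$ increases with $M$ at subsonic states. Hence $\widetilde m>m$. Proposition~\ref{prop-comparison} gives $\widetilde P_e\le P_e$, that is, $\widetilde M_e\ge M_e$.

\textbf{Step 2}. We treat convex nozzles.

Let $g_1''\le0\le g_2''$, and put $\phi=\min\{P-P_e,0\}$. By Lemma~\ref{lem-jacobian} and integration by parts,
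\[
\int_S\{\zeta^2\phi,W\}=\int_S\{\zeta^2\phi,G\}
=\int_{-\infty}^0\zeta^2\bigl(\phi(\xi,0)g_2''-\phi(\xi,m)g_1''\bigr)\,d\xi\le0.
\]
So \eqref{caccioppoli} holds, and $\phi=0$. Thus $P\ge P_e$, which means that $\|M\|_\infty=M_e$.

By Theorem~\ref{thm-exist}, $M_e\to1$ as $\eps\uparrow\eps_c$. By Step~1, a jet with $\eps\ge\eps_c$ would have $M_e\ge1$, so there is none. Finally, $M_e$ is continuous on $[0,\eps_c)$ by Lemma~\ref{lem-continuation}, and it vanishes at $\eps=0$. Hence it takes every value in $(0,1)$.
\end{proof}

\appendix
\section{Appendix. A Jacobian identity and a H\"older estimate}

This appendix contains the two facts about the mixed boundary conditions that were used above.

\begin{lemma}\label{lem-jacobian}
Let $f,g\in H^1_{\rm loc}(\overline S)$, one of them with bounded support. Suppose either that $f$ is constant on $\cT_1\cup\cT_2$ and $g=0$ on $\cN_1\cup\cN_2$, or that $f=0$ on $\partial S$. Then $\int_S\{f,g\}=0$.
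\end{lemma}

\begin{proof}
Subtract the constant from $f$; it is zero if $f$ has bounded support. Shift $g$ to the right by $s>0$, and mollify both functions in $\xi$ at scale $s/4$. For the new functions, $\{f,g\}=(fg_\eta)_\xi-(fg_\xi)_\eta$ and $fg_\xi=0$ on $\partial S$. So the integral vanishes. Now let $s\to0$.
\end{proof}

\begin{lemma}\label{lem-holder}
Let $W,P\in H^1_{\rm loc}(\overline S)$ satisfy \eqref{distortion}, the boundary conditions in \eqref{system}, and $|W|\le k$. Then
\[
|W(Z)-W(Z')|+|P(Z)-P(Z')|\le C|Z-Z'|^\alpha\qquad\text{for }Z,Z'\in\overline S,\ |Z-Z'|\le m.
\]
The constants $C$ and $\alpha>0$ depend only on $m$, $k$, the Lipschitz constant of $G$ and the constant in \eqref{distortion}. The hypotheses are needed only within distance $3m$ of $Z$.
\end{lemma}

\begin{proof}
Put $W_0=W-G$. By \eqref{distortion},
\begin{equation}\label{distortion0}
|\nabla P|^2+|\nabla W_0|^2\le C\{P,W_0\}+C.
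\end{equation}
Fix $Z\in\overline S$, and let $E(r)$ be the integral of the left-hand side over $S\cap B_r(Z)$. Lemma~\ref{lem-jacobian} with $f=P$ and $g=\zeta^2W_0$ gives $E(m/4)\le C$.

Let $r<m/4$ and $\Sigma_r=\overline S\cap\partial B_r(Z)$. Apply Lemma~\ref{lem-jacobian} with $f=\zeta(P-c)$ and $g=W_0$, where $\zeta$ is radial and approximates the indicator function of $B_r(Z)$. For almost every $r$ we obtain
\[
\int_{S\cap B_r(Z)}\{P,W_0\}=\int_{\Sigma_r}(P-c)\,dW_0.
\]
Here $c=P_e$ if the disc meets $\cT_1\cup\cT_2$, and $c$ is arbitrary otherwise. In the first case the right endpoint of the arc $\Sigma_r$ lies on $\cT_1\cup\cT_2$. So in both cases $c$ can be taken to be a value of $P$ on $\Sigma_r$. The last integral is then at most
\[
\int_{\Sigma_r}|\nabla P|\int_{\Sigma_r}|\nabla W_0|\le\pi rE'(r).
\]
With \eqref{distortion0}, this gives $E(r)\le C_1rE'(r)+C_2r^2$, where we may take $C_1\ge1$. It follows that $r^{-1/C_1}(E(r)+C_2r^2)$ is nondecreasing. Hence $E(r)\le Cr^{2\alpha}$ with $2\alpha=1/C_1$. By Morrey's Dirichlet growth lemma \cite[Theorem~7.19]{GT}, applied after even reflection, this decay at every center implies the stated H\"older estimate.
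\end{proof}

\end{document}
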